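\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\ssum{\mathop{\sum\!\sum}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\vp{\varphi}
\def\ve{\varepsilon}
\renewcommand{\mod}{\mathop{\rm{mod}}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}

\numberwithin{equation}{section}

\begin{document}
\title{\bf Sifting for pairs of small primes \\ from an arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} Erd\H{o}s, Odlyzko and S\'ark\"ozy conjectured that every reduced class to a large modulus $q$ contains a product of two primes not exceeding $q$. We show that, for every modulus, this fails for at most $O(q^{1/12+\ve})$ classes, and that the expected asymptotic formula holds outside $O(q^{1/4+\ve})$ classes. The best previous bound for the number of failures had the exponent $3/4$. Like that bound, ours rests on the recent zero-free half-plane for Dirichlet $L$-functions, but our exponents do not depend on its width. The main new tool is a sharp large sieve inequality for the characters which are biased on an arbitrary set of residue classes.
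\footnote{key words: sieve, small primes, Linnik theorem, large sieve}

\section{\bf Introduction: Some background}

For $(a,q)=1$, let $p_{\min}(q,a)$ be the least prime $p\equiv a (\mod q)$. Linnik proved that $p_{\min}(q,a)\ll q^L$, and by his method Xylouris [X] reached $L=5$. Under the Riemann Hypothesis for Dirichlet $L$-functions any $L>2$ is admissible, while the truth is believed to be any $L>1$. Friedlander and Iwaniec [FI1] have given a sieve proof of Linnik's theorem. Its crucial step is to find products of five primes in the progression, a task which they liken to the ternary Goldbach problem.

This paper concerns the corresponding binary problem, for primes no larger than the modulus. Such primes occupy only a small proportion of the reduced classes, but Erd\H{o}s, Odlyzko and S\'ark\"ozy [EOS] conjectured that
\begin{equation}\label{eq:1.1}
p_1p_2\equiv a (\mod q), \qquad p_1,p_2\le q,
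\end{equation}
is soluble for every reduced class, once $q$ is large. This is open even under the Riemann Hypothesis. As in the binary Goldbach problem, one measures progress by the number $E(q)$ of reduced classes for which there is no solution. The following bounds are known:
\[
\begin{array}{ll}
E(q)\le (\frac{63}{64}+o(1))\vp(q) & (\text{Walker [W], 2016, $q$ prime})\\[2pt]
E(q)\le (\frac58+o(1))\vp(q) & (\text{Szab\'o [S], 2024, $q$ cubefree})\\[2pt]
E(q)\le (\frac13+o(1))\vp(q) & (\text{Matom\"aki and Ter\"av\"ainen [MT], 2024})\\[2pt]
E(q)\ll q^{3/4}(\log q)^3 & (\text{Banks and Shparlinski [BS], 2026, with [O]}).
\end{array}
\]
The last entry needs explanation. Banks and Shparlinski prove that $E(q)\ll q^{2\sigma_0-1}(\log q)^3$ if the $L$-functions modulo $q$ have no zeros in ${\rm Re}\, s>\sigma_0$. The recent preprint [O] establishes this hypothesis with $\sigma_0=7/8$; see also [L].

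We shall prove (Theorem 7.1) that, for every modulus,
\begin{equation}\label{eq:1.2}
E(q)\ll q^{1/12+\ve}.
\end{equation}
To obtain this from the bound of [BS] one would need $\sigma_0=13/24$. We too use [O], quoted as Lemma A1, but any fixed $\sigma_0<1$ would serve us equally well. We also obtain the asymptotic formula for the number of solutions with $q/2<p_1,p_2\le q$, for all but $O(q^{1/4+\ve})$ classes (Theorem 7.2).

The method gives information about single primes as well. Let $\cB$ be any set of at least $q^{1/8+\ve}$ reduced classes. Then (Theorem 7.3)
\begin{equation}\label{eq:1.3}
\min_{b\in\cB}p_{\min}(q,ab)\le q
\end{equation}
for all but $o(\vp(q))$ reduced classes $a$. For instance, almost every coset of a subgroup of that size contains a prime below $q$.

Here is the idea. Let $\cB$ be a set of $H$ classes, and sum the number of solutions of~\eqref{eq:1.1} over $a\in\cB$. Only those characters matter which show almost no cancellation on $\cB$. If $\cB$ were the kernel of reduction to a smaller modulus, they would be the characters to that modulus, which is about $q/H$. The primes up to $q$ would then be long compared with the size of the family, and this is what a sieve needs. Of course we know nothing about the shape of the exceptional set. However, we prove in Section 2 that for $H\le q^{1/3}$ the characters in question obey the mean value theorem of a modulus $q/H$, whatever the set $\cB$ may be. With this we sift out the primes below $q^{11/72}$. What remains beside the primes is a collection of prime trios and prime quintets, and these turn out to be few enough.

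We owe several things to earlier work. When $\cB$ is a subgroup, our mean value theorem is close to estimates of Bourgain, Konyagin and Shparlinski [BKS], and from them we take the idea that fractions of small height have many products. The pigeonhole argument which lets us do without a group structure is of a kind familiar in additive combinatorics, as in [BGK]. We extract a prime variable by Ramar\'e's identity, following Matom\"aki and Radziwi\l\l\ [MR]. Our sieve belongs to the circle of ideas in [DFI], [H] and [FM].

We do not prove the conjecture of [EOS], and we do not improve the exponent in Linnik's theorem. At the end of Section 7 we indicate what stops us at $1/12$.

Throughout, $q$ is large and $G=(\mathbb Z/q\mathbb Z)^*$. We write $\tau(n)$ for the divisor function and $e(x)=e^{2\pi ix}$. All estimates, including those written with $o(1)$, are uniform in the set $\cB$.

\section{\bf A large sieve for biased characters}

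For a nonempty set $\cB\subset G$ and $\delta>0$ we put
\begin{equation}\label{eq:2.1}
\Omega=\Omega(\cB,\delta)=\Bigl\{\chi (\mod q);\ \bigl|\sum_{b\in\cB}\chi(b)\bigr|\ge q^{-\delta}|\cB|\Bigr\},
\end{equation}
and we write $\Omega^*$ for $\Omega$ with the principal character $\chi_0$ removed. Our aim in this section is a mean value theorem over $\Omega$.

We begin with two facts about fractions. Let $\cF(J)$ be the set of fractions $v/u$ in lowest terms with $1\le u,v\le J$ and $(uv,q)=1$. Each of them represents an element of $G$.

\smallskip

{\bf Lemma 2.1:} {\sl An element of $G$ is represented by at most $1+2J^2/q$ fractions in $\cF(J)$.}

\smallskip

{\bf Proof:} Order the corresponding vectors $(u,v)$ by slope. The determinant of two consecutive vectors is a nonzero multiple of $q$, so together with the origin they form a triangle of area at least $q/2$. These triangles lie in the square $[0,J]^2$ and do not overlap.

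\smallskip

{\bf Lemma 2.2:} {\sl Fix $k\ge1$ and let $J\le q$. Every set $\cS\subset\cF(J)$ has a subset $\cS'$ with $|\cS'|\ge q^{-o(1)}|\cS|$, such that each element of $G$ has at most $q^{o(1)}(1+J^{2k}/q)$ representations as a product $r_1\cdots r_k$ with $r_i\in\cS'$.}

\smallskip

{\bf Proof:} Colour the primes red or blue, independently at random. Keep those $v/u\in\cS$ for which $v$ has only red prime factors and $u$ only blue ones. A given fraction is kept with probability at least $1/\tau(uv)$, so some colouring gives a set $\cS'$ of the required size. No cancellation occurs in a product of elements of $\cS'$. Hence a fraction $V/U\in\cF(J^k)$ is such a product in at most $(\tau(U)\tau(V))^k$ ways. It remains to apply Lemma 2.1.

\smallskip

{\bf Theorem 2.3:} {\sl For every $\ve>0$ there is $\delta>0$ with the following property. Let $1\le H\le q^{1/3}$, and let $\cB\subset G$ have at least $H$ elements. Then, for any $Y\ge1$ and any complex numbers $|a_n|\le1$, we have
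\begin{equation}\label{eq:2.2}
\sum_{\chi\in\Omega(\cB,\delta)}\bigl|\sum_{n\le Y}a_n\chi(n)\bigr|^2\ll q^{\ve}Y\bigl(Y+q/H\bigr),
\end{equation}
the implied constant depending only on $\ve$.}

\smallskip

{\bf Proof:} We may assume that $Y\le q$, since otherwise the orthogonality of characters suffices. It is enough to prove~\eqref{eq:2.2} with $4\ve$ in place of $\ve$, for $\ve<1$. Denote the inner sum by $A(\chi)$ and the left side by $T$, and suppose $T>0$. The numbers $w(\chi)=|A(\chi)|^2/T$ form a probability distribution on $\Omega$. For $g\in G$ and $s\ge1$ we put
\begin{equation}\label{eq:2.3}
\Phi(g)=\sum_{\chi\in\Omega}w(\chi)\chi(g),\qquad Z(s)=\sum_{g\in G}|\Phi(g)|^s .
\end{equation}
Since $|\Phi(g)|\le\Phi(1)=1$, the function $Z(s)$ is non-increasing and $1\le Z(s)\le q$.

We first record a way of bounding $Z(s)$ from below. Let $g_1,\ldots,g_n$ be a list of elements of $G$ in which none occurs more than $L$ times. Suppose that
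\begin{equation*}
\sum_{\chi\in\Omega}w(\chi)\bigl|\sum_{i\le n}c_i\chi(g_i)\bigr|^2\ge\lambda n^2
\end{equation*}
for some $|c_i|\le1$. Opening the square, we find an index $i'$ for which $\sum_i|\Phi(g_i/g_{i'})|\ge\lambda n$. H\"older's inequality then gives
\begin{equation}\label{eq:2.4}
Z(s)\ge\lambda^sn/L .
\end{equation}

Next we choose the exponent $s$. Put $K=\lceil1/\ve\rceil$, $s_0=2$ and $s_{i+1}=4K^2s_i+2$. For some $i<K$ we must have $Z(s_{i+1})\ge q^{-1/K}Z(s_i)$. Fix such an $i$ and write $s=s_i$, $m=2K^2s$, $Z=Z(s)$. Thus
\begin{equation}\label{eq:2.5}
q^{-\ve}Z\le Z(2m+2)\le Z(2m)\le Z .
\end{equation}
We take $\delta=\ve/(2s_K)$. Applying~\eqref{eq:2.4} to the elements of $\cB$, with $\lambda=q^{-2\delta}$, we get
\begin{equation}\label{eq:2.6}
Z\ge q^{-\ve}H .
\end{equation}

The function $|\Phi|^{2m}\overline{\Phi}$ is a linear combination of characters with non-negative coefficients. Therefore
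\begin{equation*}
V(\chi)=\sum_{g\in G}|\Phi(g)|^{2m}\overline{\Phi(g)}\chi(g)\ge0
\end{equation*}
for every $\chi (\mod q)$. Moreover $\sum_{\chi\in\Omega}w(\chi)V(\chi)=Z(2m+2)$. By positivity we can extend the summation to all characters, getting
\begin{equation*}
TZ(2m+2)\le\sum_{\chi (\mod q)}V(\chi)|A(\chi)|^2\le q\ssum_{\substack{n,n'\le Y\\ (nn',q)=1}}|\Phi(n'/n)|^{2m}.
\end{equation*}
A fraction $v/u$ in lowest terms occurs as $n'/n$ at most $Y/\max(u,v)$ times. Hence, by~\eqref{eq:2.5},
\begin{equation}\label{eq:2.7}
TZ\le2q^{1+\ve}Y\sum_J\frac{\Sigma(J)}{J},\qquad \Sigma(J)=\sum_{r\in\cF(J)}|\Phi(r)|^{2m},
\end{equation}
where $J$ runs over the powers of two with $1\le J<2Y$.

If $J\ge H$, then Lemma 2.1 and~\eqref{eq:2.5} give
\begin{equation}\label{eq:2.8}
\Sigma(J)/J\le Z\bigl(1/H+4Y/q\bigr).
\end{equation}
We claim that for $J<H$ we have
\begin{equation}\label{eq:2.9}
\Sigma(J)/J\ll q^{2\ve}Z/H .
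\end{equation}
Let $\cS$ be the set of $r\in\cF(J)$ with $|\Phi(r)|\ge q^{-1/m}$, so that $\Sigma(J)\le|\cS|+1$. If $|\cS|\le q^{\ve}J$, then~\eqref{eq:2.9} follows from~\eqref{eq:2.6}.

Suppose then that $|\cS|>q^{\ve}J$. As $|\cS|\le J^2$, this implies $J>q^{\ve}$. Let $k$ be the least integer with $J^k\ge q^{1/3}$. Then $k\le K$ and $J^k\le q^{2/3}$, whence
\begin{equation*}
1+J^{2k}/q\le2J^kq^{-1/3}.
\end{equation*}
Take $\cS'$ from Lemma 2.2, and choose $|c_r|=1$ with $c_r\Phi(r)=|\Phi(r)|$. By H\"older's inequality,
\begin{equation*}
\sum_{\chi\in\Omega}w(\chi)\bigl|\sum_{r\in\cS'}c_r\chi(r)\bigr|^{2k}\ge\Bigl(\sum_{r\in\cS'}|\Phi(r)|\Bigr)^{2k}\ge q^{-2k/m}|\cS'|^{2k}.
\end{equation*}
We apply~\eqref{eq:2.4} to the list of the $|\cS'|^k$ products $r_1\cdots r_k$. Since $2ks/m\le\ve$, the result is
\begin{equation*}
Z\gg q^{-2\ve}\bigl(|\cS|/J\bigr)^kq^{1/3}\ge q^{-2\ve}H|\cS|/J ,
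\end{equation*}
and this proves~\eqref{eq:2.9}. Inserting~\eqref{eq:2.8} and~\eqref{eq:2.9} in~\eqref{eq:2.7} and dividing by $Z$, we complete the proof.

\smallskip

{\bf Remarks:} If $\cB$ is a subgroup of order $H$, then $\Omega$ consists of $\vp(q)/H$ characters, among them $\chi_0$. Thus neither term in~\eqref{eq:2.2} can be omitted. For $Y$ bounded by a fixed power of $q$, the theorem extends at once to coefficients $a_n\ll\tau(n)$, and we shall use it in that form.

\section{\bf Linear forms with a character}

From now on $f(u)$ is a fixed smooth function supported on $\frac14\le u\le2$, with $0\le f\le1$. We write $\hat f(y)=\int f(u)e(-uy)du$ and assume $\hat f(0)>0$. In this section we estimate
\begin{equation}\label{eq:3.1}
F(\chi)=\sum_{M<m\le2M}\alpha_m\sum_n\chi(mn)f(mn/q),
\end{equation}
where $\frac12\le M\le\sqrt q$ and $|\alpha_m|\le1$.

\smallskip

{\bf Lemma 3.1:} {\sl For every $\ve_1>0$ there is $\delta>0$ such that, for $1\le H\le q^{1/3}$ and $|\cB|\ge H$,
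\begin{equation}\label{eq:3.2}
\sum_{\chi\in\Omega^*}|F(\chi)|^2\ll q^{\ve_1}\bigl(qM^2+q^2/H\bigr).
\end{equation}}

\smallskip

{\bf Proof:} It suffices to obtain the bound with a factor $q^{O(\ve_1)}$, for small $\ve_1$. We may confine ourselves to characters of a given conductor $r\mid q$, $r>1$. Let $\chi$ be induced by the primitive character $\psi (\mod r)$, whose Gauss sum we denote by $g(\psi)$. We detect the condition $(n,q)=1$ by M\"obius inversion and apply Poisson summation, getting
\begin{equation*}
\sum_n\chi(n)f\Bigl(\frac{mn}{q}\Bigr)=g(\psi)\sum_{d\mid q}\mu(d)\psi(d)\frac{q}{mdr}\sum_{h\ne0}\bar\psi(h)\hat f\Bigl(\frac{hq}{mdr}\Bigr).
\end{equation*}
Only $d$ coprime to $r$ contribute, so $dr\mid q$. Fix $d$ and put $L=Mdr/q\le M$. The terms with $|h|>Lq^{\ve_1}$ are negligible; in particular we may assume that $Lq^{\ve_1}\ge1$. In the remaining terms we separate $m$ from $h$ by the change of variable
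\begin{equation*}
\frac{q}{mdr}\hat f\Bigl(\frac{hq}{mdr}\Bigr)=\frac1L\int_0^2f\Bigl(\frac{mv}{M}\Bigr)e\Bigl(-\frac{hv}{L}\Bigr)dv .
\end{equation*}

Write $h=\pm h_0h_1$, where $h_0$ is composed of primes dividing $q$ and $(h_1,q)=1$. Then $\psi(h_1)=\chi(h_1)$, and there are only $q^{o(1)}$ possible values of $h_0$. For fixed $d$, $h_0$, $v$ and a fixed sign, the contribution to $F(\chi)$ is at most
\begin{equation*}
\frac{\sqrt r}{L}\,\Bigl|\sum_m\alpha_mf\Bigl(\frac{mv}{M}\Bigr)\chi(m)\Bigr|\,\Bigl|\sum_{h_1\le Lq^{\ve_1}/h_0}e\Bigl(\pm\frac{h_0h_1v}{L}\Bigr)\chi(h_1)\Bigr|,
\end{equation*}
where we have conjugated the second sum. The product of the two sums is a character sum of length $2MLq^{\ve_1}$ with coefficients bounded by $\tau(n)$. By Theorem 2.3 the sum over $\Omega$ of the square of the last expression is
\begin{equation*}
\ll q^{O(\ve_1)}\frac{r}{L^2}ML\Bigl(ML+\frac qH\Bigr)=q^{O(\ve_1)}\Bigl(rM^2+\frac{q^2}{dH}\Bigr).
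\end{equation*}
Now~\eqref{eq:3.2} follows by Cauchy's inequality.

\section{\bf Bilinear forms with a prime variable}

Fix an integer $2\le j\le6$ and a number $0<\ve\le\frac1{12}$. For the rest of the paper we assume that
\begin{equation}\label{eq:4.1}
|\cB|\ge H=q^{1/(2j)+\ve},
\end{equation}
and we define $z$ by
\begin{equation}\label{eq:4.2}
z^j=q^{1-1/(2j)} .
\end{equation}
Note that $H\le q^{1/3}$. The cases we need are $j=2,4,6$, for which $z=q^{3/8}$, $q^{7/32}$, $q^{11/72}$ respectively. We consider
\begin{equation}\label{eq:4.3}
B(\chi)=\sum_{p\in I}\sum_m\alpha_m\chi(pm)f(pm/q),
\end{equation}
where $I$ is a subinterval of $(N,2N]$, $1\le N\le z$ and $\alpha_m\ll\tau(m)$.

\smallskip

{\bf Lemma 4.1:} {\sl For every $\ve_1>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:4.4}
\sum_{\chi\in\Omega^*}|B(\chi)|^2\ll q^{2+\ve_1}\bigl(N^{-1/4}+q^{-\ve/2}\bigr).
\end{equation}}

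\smallskip

{\bf Proof:} Again we may lose a factor $q^{O(\ve_1)}$. We have $m\le M=2q/N$ in~\eqref{eq:4.3}. For real $t$ put
\begin{equation*}
P(\chi)=\sum_{p\in I}\chi(p)p^{-it},\qquad A(\chi)=\sum_{m\le M}\alpha_m\chi(m)m^{-it}.
\end{equation*}
The Mellin transform of $f$ decays rapidly. Hence it suffices to bound $\sum_{\chi\in\Omega^*}|P(\chi)A(\chi)|^2$ by $(1+|t|)^2$ times the right side of~\eqref{eq:4.4}. By Corollary A2 we have, for all $\chi\ne\chi_0$,
\begin{equation}\label{eq:4.5}
|P(\chi)|^2\ll\Delta=(1+|t|)^2N^{7/4}(\log q)^4 ,
\end{equation}
and we note that the quantity $\Delta M^2$ is acceptable.

Put $U=Hq^{-\ve/2}$. For the characters with $|P(\chi)|^2\le NU$ we apply Theorem 2.3 to $A(\chi)$. Their contribution is
\begin{equation*}
\ll q^{\ve_1}\min(\Delta,NU)M\bigl(M+q/H\bigr)\ll q^{\ve_1}\bigl(\Delta M^2+q^{2-\ve/2}\bigr).
\end{equation*}

We divide the other characters of $\Omega^*$ into $O(\log q)$ classes according to the condition $NV<|P(\chi)|^2\le2NV$, where $V\ge U$. Let $R$ be the number of characters in one class. Applying Theorem 2.3 to $P(\chi)^j$ and recalling~\eqref{eq:4.1} and~\eqref{eq:4.2}, we find
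\begin{equation*}
R\ll q^{\ve_1}V^{-j}\bigl(N^j+q/H\bigr)\ll q^{\ve_1}V^{-j}q^{1-1/(2j)}.
\end{equation*}
This time we estimate the mean square of $A(\chi)$ by Lemma A3. The class contributes
\begin{equation*}
\ll q^{\ve_1}\min(\Delta,NV)M\bigl(M+R\sqrt q\bigr)\ll q^{2\ve_1}\bigl(\Delta M^2+V^{1-j}q^{5/2-1/(2j)}\bigr).
\end{equation*}
Since $V^{j-1}\ge q^{1/2-1/(2j)+\ve/2}$, the last term in the parentheses is at most $q^{2-\ve/2}$. This completes the proof.

\section{\bf Sifted sequences in pairs}

For real sequences $a=(a_n)$, $b=(b_n)$ supported on $n\le2q$ we put
\begin{equation}\label{eq:5.1}
\langle a,b\rangle=\frac{\vp(q)}{|\cB|}\ssum_{mn (\mod q)\in\cB}a_mb_n .
\end{equation}
This form is symmetric, and it is non-negative when both sequences are. We also write
\begin{equation*}
S(a,\chi)=\sum_na_n\chi(n),\qquad S(a)=S(a,\chi_0),\qquad X=\hat f(0)\frac{q}{\log q}.
\end{equation*}
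The expected value of $\langle a,b\rangle$ is $S(a)S(b)$. We are going to confirm this for two sifted sequences $a$.

Call an integer {\sl rough} if it has no prime factor below $z$. Our first sequence $\rho$ is defined by $\rho_n=f(n/q)$ for rough $n$, and $\rho_n=0$ otherwise. The second is
\begin{equation}\label{eq:5.2}
W_n=\mu^2(n)\rho_n\sum_{\substack{d\mid n\\ d<\sqrt n}}\mu(d).
\end{equation}
Since $z\ge q^{11/72}$, an integer $n\le2q$ has at most six prime factors $p\ge z$.

\smallskip

{\bf Lemma 5.1:} {\sl Let $a$ be $\rho$ or $W$, and let $0<\eta<\frac1{10}$. There are a constant $c>0$ and a sequence $a^\sharp_n\ll\tau(n)$, supported on $n\le2q$, such that
\begin{equation}\label{eq:5.3}
\langle a^\sharp,b\rangle=S(a^\sharp)S(b)+O(q^{2-c})
\end{equation}
for every sequence $b_n\ll\tau(n)$ supported on $n\le2q$. For $q$ large in terms of $\eta$ we have
\begin{equation}\label{eq:5.4}
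\sum_n|a_n-a^\sharp_n|\ll\eta X ,
\end{equation}
with an implied constant independent of $\eta$. Moreover $\rho^\sharp_n\ge\rho_n$ for all $n$.}

\smallskip

{\bf Proof:} Put $y=q^{\eta^2}$. Let $\theta(n)=\sum_{d\mid n}\lambda_d$ be the upper-bound sieve of Lemma A4 for the primes below $y$, of level $q^{\eta}$. If $a=\rho$ we put $C(n)=1$. If $a=W$ we put
\begin{equation*}
C(n)=\sum_{\substack{d\mid n,\ d\le D\\ d\ {\rm rough}}}\mu(d),\qquad D=q^{1/2-2\eta}.
\end{equation*}
In both cases $|C(n)|\le2^6$ for $n\le2q$. Let $\nu(n)$ be the number of distinct primes $y\le p<z$ which divide $n$. We define
\begin{equation}\label{eq:5.5}
a^\sharp_n=\theta(n)C(n)f(n/q)\quad{\rm if}\ \nu(n)=0,
\end{equation}
and $a^\sharp_n=0$ otherwise. Clearly $\rho^\sharp_n\ge\rho_n$.

By Lemma A4,
\begin{equation*}
\sum_n|a^\sharp_n-C(n)\rho_n|\ll e^{-1/\eta}\frac{q}{\log y}+q^{\eta}\ll\eta X .
\end{equation*}
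This proves~\eqref{eq:5.4} for $a=\rho$. For $a=W$ we have $W_n=C(n)\rho_n$, unless $n$ is rough and either has a square factor or has a divisor $D<d<\sqrt n$. There are $O(q/z)$ integers of the first kind. For $Y\ge q^{1/4}$ the upper-bound sieve shows that there are $O(Y/\log q)$ rough integers up to $Y$. Hence the number of integers of the second kind is
\begin{equation*}
\ll\frac{q}{\log q}\sum_{\substack{D<d<\sqrt{2q}\\ d\ {\rm rough}}}\frac1d\ll\eta X ,
\end{equation*}
and~\eqref{eq:5.4} follows.

Next we put $g(n)=\theta(n)C(n)$ and observe that $g(pm)=g(m)$ for $y\le p<z$. Ramar\'e's identity gives
\begin{equation}\label{eq:5.6}
a^\sharp_n=g(n)f(n/q)-\sum_{\substack{pm=n\\ y\le p<z}}\frac{g(m)}{1+\nu(m)}f(pm/q)+r_n ,
\end{equation}
where $r_n\ll\tau(n)$, and $r_n=0$ unless $n\le2q$ and $p^2\mid n$ for some $p\ge y$.

We have $g(n)=\sum_{m\mid n}\alpha_m$ with $|\alpha_m|\le1$ and $m\le q^{1/2-\eta}$. Thus the first term in~\eqref{eq:5.6} gives rise to $O(\log q)$ sums of the shape~\eqref{eq:3.1}. The second term gives $O(\log q)$ sums of the shape~\eqref{eq:4.3} with $N\ge y/2$. For the last term, orthogonality gives $\sum_\chi|S(r,\chi)|^2\ll q^{2+o(1)}/y$. Hence Lemmas 3.1 and 4.1, with $\ve_1$ small in terms of $\eta$ and $\ve$, provide $\delta>0$ and $c_1>0$ such that
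\begin{equation}\label{eq:5.7}
\sum_{\chi\in\Omega^*}|S(a^\sharp,\chi)|^2\ll q^{2-c_1}.
\end{equation}

Finally, we write
\begin{equation*}
\langle a^\sharp,b\rangle=\sum_{\chi (\mod q)}\Bigl(\frac1{|\cB|}\sum_{h\in\cB}\bar\chi(h)\Bigr)S(a^\sharp,\chi)S(b,\chi).
\end{equation*}
The principal character gives the main term in~\eqref{eq:5.3}. The sums of $|S(a^\sharp,\chi)|^2$ and of $|S(b,\chi)|^2$ over all characters are at most $q^{2+o(1)}$. By Cauchy's inequality, the characters outside $\Omega$ contribute at most $q^{2-\delta+o(1)}$. By~\eqref{eq:5.7}, those in $\Omega^*$ contribute at most $q^{2-c_1/2+o(1)}$. This proves~\eqref{eq:5.3}.

\smallskip

{\bf Corollary 5.2:} {\sl Let $a$ be $\rho$ or $W$, and suppose that $b_n\ll\rho_n$. Then
\begin{equation}\label{eq:5.8}
\langle a,b\rangle=S(a)S(b)+o(X^2).
\end{equation}}

\smallskip

{\bf Proof:} Put $a^\flat=a-a^\sharp$. We have $S(\rho^\sharp)\ll X$ and $b_n\ll\rho^\sharp_n$. Applying~\eqref{eq:5.3} to $\rho^\sharp$ and then~\eqref{eq:5.4}, we get
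\begin{equation*}
\langle a^\flat,b\rangle\ll\langle\rho^\sharp,|a^\flat|\rangle=S(\rho^\sharp)S(|a^\flat|)+O(q^{2-c})\ll\eta X^2 .
\end{equation*}
Also $\langle a^\sharp,b\rangle=S(a)S(b)+O(\eta X^2)$. These estimates hold for $q$ large in terms of $\eta$, with implied constants independent of $\eta$. Since $\eta$ is arbitrary, the result follows.

\section{\bf Prime trios and prime quintets}

Let $\pi_n=f(n/q)$ if $n$ is prime, and $\pi_n=0$ otherwise. We now compare $W$ with $\pi$. Let $q/4\le n\le2q$ be rough and squarefree, with $k\le6$ prime factors, and consider the sum over $d$ in~\eqref{eq:5.2}.

If $k$ is even, then $\mu(d)=\mu(n/d)$. The sum is therefore half of $\sum_{d\mid n}\mu(d)$, so it vanishes. If $k=1$ it equals $1$. If $k=3$ it equals $-2$ when all three primes are below $\sqrt n$, and otherwise it vanishes.

If $k=5$, then each prime factor is at most $2q/z^4\le2q^{7/18}<\sqrt n$. Let $t$ be the number of pairs of prime factors whose product exceeds $\sqrt n$. This is also the number of triples whose product is below $\sqrt n$, so the sum equals $1-5+(10-t)-t=6-2t$. Any two of these $t$ pairs have a prime in common, whence $t\le4$. Thus the sum lies between $-2$ and $6$.

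We conclude that
\begin{equation}\label{eq:6.1}
W=\pi-2T+Q^+-Q^- .
\end{equation}
Here $T$ is the restriction of $\rho$ to the products of three distinct primes below $\sqrt n$. The sequences $Q^+$ and $Q^-$ are supported on disjoint sets of rough products of five primes, and $0\le Q^+\le6\rho$, $0\le Q^-\le2\rho$. In particular,
\begin{equation}\label{eq:6.2}
W-Q^+\le\pi\le\tfrac13(W+2\rho).
\end{equation}

It remains to count the trios and the quintets. We take $j=6$, so $z=q^{\kappa}$ with $\kappa=\frac{11}{72}$. The condition $(n,q)=1$ removes only $O(q/z)$ rough integers. Hence Lemma A5 gives $S(\pi)\sim X$ and, for large $q$,
\begin{equation}\label{eq:6.3}
S(\rho)<0.57\cdot\tfrac{72}{11}X<\tfrac{15}{4}X .
\end{equation}

In a trio counted by $T$, let the two smaller primes be $n^t<n^u$. Then $\max(t,\frac12-t)<u<\frac12(1-t)$. Integrating over $u$ in Lemma A5 we obtain $S(T)\sim I_3X$, where
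\begin{equation*}
I_3=\int_{\kappa}^{1/4}\log\Bigl(\frac1{1-2t}\Bigr)\frac{dt}{t(1-t)}+\int_{1/4}^{1/3}\log\Bigl(\frac{1-2t}{t}\Bigr)\frac{dt}{t(1-t)} .
\end{equation*}
The first integrand is a power series with positive coefficients, so it is convex. Its values at the endpoints are less than $2.82$ and $3.70$. Thus the first integral is less than $\frac7{144}(2.82+3.70)<0.317$. The second integral equals $\int_1^2(1+v)^{-1}\log v\,dv$, whose integrand is concave. It therefore lies between $\frac16\log2$ and $\frac29\log\frac54+\frac2{11}\log\frac74<0.152$. Hence
\begin{equation}\label{eq:6.4}
0.1<I_3<0.469 .
\end{equation}

The sum of $\rho_n$ over the quintets is asymptotic to $I_5X$, where $I_5$ is the integral of $(t_1\cdots t_5)^{-1}$ over the region $\kappa<t_1<\cdots<t_5$, $t_1+\cdots+t_5=1$. This region has volume $(1-5\kappa)^4/(4!\,5!)$, and on it $t_1\cdots t_5\ge\kappa^4(1-4\kappa)$. Therefore
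\begin{equation}\label{eq:6.5}
I_5\le\frac1{2880}\Bigl(\frac{17}{11}\Bigr)^4\frac{18}{7}<0.0051 .
\end{equation}

From~\eqref{eq:6.1},~\eqref{eq:6.4} and~\eqref{eq:6.5} we see that $S(W)\le X$ for large $q$. By~\eqref{eq:6.3} it follows that $\frac13S(W+2\rho)\le\frac{17}6X$. Now we use both inequalities~\eqref{eq:6.2}, and then Corollary 5.2. We get
\begin{equation*}
\begin{aligned}
\langle\pi,\pi\rangle&\ge\langle W,\pi\rangle-\tfrac13\langle W+2\rho,Q^+\rangle\\
&\ge XS(W)-\tfrac{17}6XS(Q^+)+o(X^2)\\
&=X\bigl(X-2S(T)-S(Q^-)-\tfrac{11}6S(Q^+)\bigr)+o(X^2).
\end{aligned}
\end{equation*}
Here $Q^-+\frac{11}6Q^+\le11\rho$, and $1-2\cdot0.469-11\cdot0.0051=0.0059$. This gives the following bound.

\smallskip

{\bf Lemma 6.1:} {\sl If $|\cB|\ge q^{1/12+\ve}$ and $q$ is sufficiently large, then
\begin{equation}\label{eq:6.6}
\langle\pi,\pi\rangle\ge0.0059\,X^2 .
\end{equation}}

\section{\bf Pairs of primes in an arithmetic progression}

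Let $R(q,a)$ be the number of ordered pairs of primes with
\begin{equation}\label{eq:7.1}
p_1p_2\equiv a (\mod q),\qquad q/2<p_1,p_2\le q .
\end{equation}
Its expected value is
\begin{equation*}
R_0=\frac{q^2}{4\vp(q)(\log q)^2},\qquad{\rm so\ that}\quad X^2=\bigl(2\hat f(0)\bigr)^2\vp(q)R_0 .
\end{equation*}
If $f$ is supported in $(\frac12,1]$, then by~\eqref{eq:5.1}
\begin{equation}\label{eq:7.2}
\frac1{|\cB|}\sum_{a\in\cB}R(q,a)\ge\frac{\langle\pi,\pi\rangle}{\vp(q)} .
\end{equation}
If instead $f=1$ on $[\frac12,1]$, the reverse inequality holds. In either case we can make $2\hat f(0)$ as close to $1$ as we please.

\smallskip

{\bf Theorem 7.1:} {\sl Let $\ve>0$ and let $q$ be sufficiently large in terms of $\ve$. Then
\begin{equation}\label{eq:7.3}
R(q,a)>R_0/200
\end{equation}
for all reduced classes $a (\mod q)$, with fewer than $q^{1/12+\ve}$ exceptions. In particular $E(q)\ll q^{1/12+\ve}$.}

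\smallskip

{\bf Proof:} We may assume $\ve\le\frac1{12}$. Let $\cB$ be the set of classes for which~\eqref{eq:7.3} fails, and take $f$ supported in $(\frac12,1]$ with $2\hat f(0)\ge0.99$. If we had $|\cB|\ge q^{1/12+\ve}$, then~\eqref{eq:7.2} and~\eqref{eq:6.6} would make the mean of $R(q,a)$ over $\cB$ larger than $R_0/200$, a contradiction.

\smallskip

{\bf Theorem 7.2:} {\sl Let $\ve,\gamma>0$ and let $q$ be sufficiently large in terms of $\ve$ and $\gamma$. Then
\begin{equation}\label{eq:7.4}
|R(q,a)-R_0|\le\gamma R_0
\end{equation}
for all reduced classes $a (\mod q)$, with fewer than $2q^{1/4+\ve}$ exceptions.}

\smallskip

{\bf Proof:} Take $j=2$, so $z=q^{3/8}$. There are no rough trios or quintets, and $W=\pi$ by~\eqref{eq:6.1}. Corollary 5.2 gives $\langle\pi,\pi\rangle\sim X^2$ whenever $|\cB|\ge q^{1/4+\ve}$. By~\eqref{eq:7.2} and its reverse, the mean of $R(q,a)$ over any such set is $(1+o(1))R_0$. Hence neither the classes with $R(q,a)>(1+\gamma)R_0$, nor those with $R(q,a)<(1-\gamma)R_0$, can form a set of that size.

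\smallskip

{\bf Theorem 7.3:} {\sl Fix $\ve>0$, and let $\cB$ be any set of at least $q^{1/8+\ve}$ reduced classes modulo $q$. For all but $o(\vp(q))$ reduced classes $a$, there is a prime $p\le q$ with $p\equiv ab (\mod q)$ for some $b\in\cB$.}

\smallskip

{\bf Proof:} Take $j=4$, so $z=q^{7/32}$, and let $f$ be supported in $(\frac12,1]$. There are no rough quintets, and there are fewer trios than in the case $j=6$. Thus $W\le\pi$, and~\eqref{eq:6.4} gives $S(W)\ge0.06X$ for large $q$.

Let $\cE$ be the set of classes $a$ for which the conclusion fails. Put $b_n=1$ if $n\le q$ and $n$ is the inverse of an element of $\cE$, and $b_n=0$ otherwise. Then $\langle W,b\rangle\le\langle\pi,b\rangle=0$. In~\eqref{eq:5.1}, a value of $m$ and an element of $\cB$ determine $n\le q$. Hence~\eqref{eq:5.4} gives $\langle W-W^\sharp,b\rangle\ll\eta\vp(q)X$. Combining this with~\eqref{eq:5.3}, we find
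\begin{equation*}
\bigl(0.06-O(\eta)\bigr)X|\cE|\le S(W^\sharp)S(b)\le O\bigl(\eta\vp(q)X\bigr)
\end{equation*}
for $q$ large in terms of $\eta$. Since $\eta$ is arbitrary, $|\cE|=o(\vp(q))$.

\medskip

{\bf Remarks:} Theorems 7.1 and 7.2 hold equally for the congruence $p_1\equiv ap_2 (\mod q)$. One only has to replace $mn$ by $m/n$ in~\eqref{eq:5.1}, and to use both $\cB$ and its inverse in place of the symmetry of the form.

The next case $j=7$ would give the exponent $1/14$. However, we could then sift only up to $z=q^{13/98}$, and at that point $2I_3>1$, so the trios outweigh the primes. The restriction on $z$ comes solely from the characters in Lemma 4.1 with $|P(\chi)|^2>NU$. Any sufficiently strong large value estimate for these would lower our exponents.

\medskip

\begin{center}{\bf Appendix}\end{center}

\medskip

We collect here the results which we have quoted. All but the first are classical.

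\medskip

{\bf Lemma A1} ([O], Theorem 1.1){\bf :} {\sl No Dirichlet $L$-function has a zero in the half-plane ${\rm Re}\,s>7/8$.}

\medskip

{\bf Corollary A2:} {\sl Let $\chi\ne\chi_0 (\mod q)$ and $1\le N\le q$, and let $I$ be a subinterval of $(N,2N]$. For real $t$ we have
\begin{equation*}
\sum_{p\in I}\chi(p)p^{-it}\ll(1+|t|)N^{7/8}(\log q)^2 .
\end{equation*}}

\smallskip

{\bf Proof:} By Lemma A1 and the functional equation, the nontrivial zeros of the associated primitive $L$-function have real parts between $1/8$ and $7/8$. The truncated explicit formula ([MV], Theorem 12.10) then gives $\sum_{n\le x}\chi(n)\Lambda(n)\ll x^{7/8}(\log qx)^2$. Remove the prime powers and sum by parts.

\medskip

{\bf Lemma A3} (Hal\'asz, Montgomery){\bf :} {\sl For any $R$ distinct characters $\chi_1,\ldots,\chi_R$ modulo $q$ and any complex numbers $a_m$,
\begin{equation*}
\sum_{i\le R}\bigl|\sum_{m\le M}a_m\chi_i(m)\bigr|^2\ll\bigl(M+R\sqrt q\log q\bigr)\sum_{m\le M}|a_m|^2 .
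\end{equation*}}

\smallskip

{\bf Proof:} By duality it suffices to bound the norm of the Hermitian matrix with entries $\sum_{m\le M}\chi_i\bar\chi_{i'}(m)$. This norm is at most the largest sum of absolute values in a row. Off the diagonal we apply the P\'olya--Vinogradov inequality.

\medskip

{\bf Lemma A4} (the fundamental lemma; see Chapter 6 of [FI2]){\bf :} {\sl Let $y\ge2$ and $s\ge10$. There are numbers $|\lambda_d|\le1$, supported on squarefree $d\le y^s$ composed of primes below $y$, such that $\theta(n)=\sum_{d\mid n}\lambda_d$ majorizes the indicator function $\theta_0(n)$ of the integers with no prime factor below $y$, and
\begin{equation*}
\sum_{n\le x}\bigl(\theta(n)-\theta_0(n)\bigr)\ll e^{-s}\frac{x}{\log y}+y^s .
\end{equation*}}

\medskip

{\bf Lemma A5:} {\sl Fix $0<\kappa<\frac12$. The sum of $f(n/q)$ over the integers with no prime factor below $q^{\kappa}$ is asymptotic to $\kappa^{-1}\omega(1/\kappa)X$, where $\omega(u)$ is Buchstab's function. We have $\omega(u)<0.57$ for $u\ge2$.

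Next, fix $k\ge2$ and a polytope $\mathcal R$ in the set $\kappa\le t_1\le\cdots\le t_k$, $t_1+\cdots+t_k=1$. The sum of $f(n/q)$ over $n=p_1\cdots p_k$ with $(\log p_i/\log n)_{i\le k}\in\mathcal R$ equals
\begin{equation*}
X\int_{\mathcal R}\frac{dt_1\cdots dt_{k-1}}{t_1\cdots t_k}+o(X).
\end{equation*}}

\smallskip

{\bf Proof:} Both asymptotic formulas follow from the Prime Number Theorem; see Section 7.2 of [MV] and Chapter 1 of [H]. On $2\le u\le3$ we have $\omega(u)=(1+\log(u-1))/u<0.568$, and the equation $(u\omega(u))'=\omega(u-1)$ carries this bound to all larger $u$.

\end{document}
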